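\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\newcommand{\msn}{\mathfrak{S}_n}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GR}{\Gamma_{\mathbb{R}}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mt}{\mathcal{T}}
\newcommand{\mx}{\mathcal{X}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}

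\title[Permutations, stable polynomials and Toeplitz minors]
{Cycle-weighted permutations, stable polynomials and Toeplitz minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fisk conjectured that if $\sum_k a_kt^k$ has only negative zeros, then so does
$\sum_k\det(a_{k-i+j})_{i,j=1}^m\,t^k$ for every $m$. The case $m=2$ is a theorem of Br\"and\'en.
We prove the conjecture for all $m$. We first show that $\sum_{\pi}\theta^{\cyc(\pi)}\prod_i(u_i+v_{\pi(i)})$ is stable for every $\theta\geqslant 1$,
which extends the apolarity theorem of Grace. We then write the Jack polynomials of rectangular shape as
enumerators of cycle-weighted permutations. This yields a normalized form of the conjecture, which is stronger
even for $m=2$ and holds for every positive Jack parameter.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
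\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $f(t)=\sum_{k=0}^na_kt^k$ be a real polynomial of degree $n$, and put $a_k=0$ if $k<0$ or $k>n$.
For $m\geqslant 1$, the contiguous {\it Toeplitz minors} of order $m$ and their generating polynomial are
$$\Delta_m(k)=\det\left(a_{k-i+j}\right)_{i,j=1}^m,\qquad \mf_mf(t)=\sum_{k\geqslant 0}\Delta_m(k)t^k.$$
Thus $\mf_1f=f$ and $\Delta_2(k)=a_k^2-a_{k-1}a_{k+1}$.
If $a_0>0$ and all zeros of $f$ are negative real numbers, then it is classical that these minors are nonnegative.
In 2008, Fisk proposed that they inherit the hypothesis itself.

\begin{conjecture}[{\cite{Fisk08}}]\label{conjFisk}
If $f$ has only negative zeros, then $\mf_mf$ has only negative zeros for every $m\geqslant 1$.
\end{conjecture}

The aim of this paper is to prove Conjecture~\ref{conjFisk}.

The case $m=2$ was also conjectured by Stanley and by McNamara and Sagan (see~\cite{McNamara10}), in connection with
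infinite log-concavity. Br\"and\'en~\cite{Branden11} settled it by applying the Grace--Walsh--Szeg\H{o} theorem to the identity
\begin{equation}\label{BrandenId}
\sum_{k=0}^n\left(e_k(\bx)^2-e_{k-1}(\bx)e_{k+1}(\bx)\right)
=e_n(\bx)\sum_{l\geqslant 0}\frac{1}{l+1}\binom{2l}{l}e_{n-2l}(\bx+1/\bx),
\end{equation}
where $e_k$ is the $k$-th elementary symmetric function and $\bx+1/\bx$ has entries $x_i+1/x_i$.
Other quadratic transformations were studied by Grabarek~\cite{Grabarek13} and Yoshida~\cite{Yoshida13}.
When $f=(1+t)^n$, the minors are the Hoggatt numbers, and their product formula gives the conjecture in that case;
see~\cite{Mao26,Yoshida13} for these numbers. For general $f$, to the best of our knowledge, the conjecture has been open
for each $m\geqslant 3$. Iterating Br\"and\'en's theorem does not reach it, since the coefficients of
$\mf_2\mf_2f$ are $a_k\Delta_3(k)$ rather than $\Delta_3(k)$.

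Our approach goes through permutations. Write $\msn$ for the set of permutations of $[n]=\{1,2,\ldots,n\}$,
and $\cyc(\pi)$ for the number of cycles of $\pi$. Recall that
$$\sum_{\pi\in\msn}\theta^{\cyc(\pi)}=(\theta)_n=\theta(\theta+1)\cdots(\theta+n-1).$$
The Grace--Walsh--Szeg\H{o} theorem concerns the uniform average of a polynomial over all permutations of its variables.
We show that it remains true for the average with weights $\theta^{\cyc(\pi)}$, $\theta\geqslant 1$,
and that a normalized form of $\mf_mf$ is produced by the averages with $\theta=m,m-1,\ldots,2$.

We derive a form of the Gegenbauer recurrence by the symmetric transformation of grammars of Ma, Ma, Yeh and Yeh~\cite{Ma21}, in which a grammar is
rewritten in terms of elementary symmetric functions. They used it to obtain positive expansions of Eulerian-type polynomials.
Here it turns the insertion of a letter into a cycle into a three-term recurrence in $e_1$ and $e_2$.
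Reading $e_1$ and $e_2$ as a trace and a determinant, we use this recurrence to check that the flow of a second-order differential operator
converges to the weighted average. The zeros are then controlled by a minimum principle.

The grammar is treated in Section~\ref{secGrammar}. Section~\ref{secPerm} contains the stability theorem
for cycle-weighted permutations (Theorem~\ref{mainthm01}). In Section~\ref{secJack}, we apply it to Jack polynomials
(Theorem~\ref{mainthm02}) and deduce Conjecture~\ref{conjFisk} in a strengthened form (Corollary~\ref{corFisk}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A context-free grammar and its symmetric transformation}\label{secGrammar}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In the sense of Chen~\cite{Chen93}, a {\it context-free grammar} $G$ assigns a polynomial to each letter of a
commutative alphabet, and $D_G$ is the derivation that extends this assignment.
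For instance, Dumont~\cite{Dumont96} generated the Eulerian polynomials by $\{x\rightarrow xy,\,y\rightarrow xy\}$.
Ma, Ma and Yeh~\cite{Ma19} recovered their $\gamma$-positivity by passing to the letters
\begin{equation}\label{change}
e_1=x+y,\qquad e_2=xy.
\end{equation}
Chen and Fu~\cite{Chen22} found an analogue in three variables, and the general method was formulated in~\cite{Ma21}.

We apply~\eqref{change} to the polynomials
$$C_n=\sum_{\pi\in\msn}\theta^{\cyc(\pi)}\prod_{c}\left(x^{|c|}+y^{|c|}\right),$$
where $c$ runs over the cycles of $\pi$ and $|c|$ is the length of $c$. Set $C_0=1$ and $C_{-1}=0$.
The next result is a form of the recurrence for Gegenbauer polynomials. We derive it from a grammar.

\begin{proposition}\label{propRec}
For $n\geqslant 1$, we have
\begin{equation}\label{Cn-recu}
C_n=(\theta+n-1)e_1C_{n-1}-(n-1)(2\theta+n-2)e_2C_{n-2}.
\end{equation}
\end{proposition}
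\begin{proof}
Color each cycle of $\pi$ by $x$ or $y$. Label every entry by the color of its cycle, give every cycle the weight $\theta$,
and attach one more label $L$ to the whole permutation. The total weight is $LC_n$.
The entry $n+1$ either forms a new cycle, of either color, or is inserted after an existing entry and takes its color.
Hence $D_{G_1}^n(L)=LC_n$, where
$$G_1=\{L\rightarrow \theta L(x+y),~x\rightarrow x^2,~y\rightarrow y^2\}.$$
In the letters~\eqref{change}, this grammar reads
$$G_2=\{L\rightarrow \theta Le_1,~e_1\rightarrow e_1^2-2e_2,~e_2\rightarrow e_1e_2\}.$$
Put $L_n=LC_n$ and $b_n=(n-1)(2\theta+n-2)$. The relation $L_n=(\theta+n-1)e_1L_{n-1}-b_ne_2L_{n-2}$ holds for $n=1$.
If it holds for $n$, then applying $D_{G_2}$ gives
\begin{align*}
L_{n+1}&=(\theta+n-1)e_1L_n+e_1\bigl((\theta+n-1)e_1L_{n-1}-b_ne_2L_{n-2}\bigr)\\
&\quad-\bigl(2(\theta+n-1)+b_n\bigr)e_2L_{n-1}\\
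&=(\theta+n)e_1L_n-b_{n+1}e_2L_{n-1}.
\end{align*}
So~\eqref{Cn-recu} follows by induction.
\end{proof}

The first few polynomials are
$$C_1=\theta e_1,\qquad C_2=(\theta)_2e_1^2-2\theta e_2,\qquad C_3=(\theta)_3e_1^3-6(\theta)_2e_1e_2.$$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cycle-weighted permanents}\label{secPerm}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Preliminary}
Let $\HH=\{z\in\mathbb{C}:\im z>0\}$. A complex polynomial is {\it stable} if it does not vanish when all of its
variables lie in $\HH$, and it is {\it multiaffine} if it has degree at most one in each variable.
By Hurwitz's theorem, a locally uniform limit of stable polynomials either has no zero with all variables in $\HH$
or vanishes identically. We need the following part of a theorem of Borcea and Br\"and\'en.

\begin{proposition}[{\cite{Borcea09}}]\label{propBB}
Let $\mt$ be a linear operator on the multiaffine polynomials in $u_1,\ldots,u_n$.
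If $\mt\left[\prod_{i=1}^n(u_i+v_i)\right]$ is stable in the $2n$ variables $u_i,v_i$,
then $\mt$ sends every stable multiaffine polynomial to a stable polynomial or to $0$.
\end{proposition}

For $n\geqslant 1$ and $\theta>0$, define
\begin{align*}
W_n(\bu,\bv;\theta)&=\sum_{\pi\in\msn}\theta^{\cyc(\pi)}\prod_{i=1}^n\left(u_i+v_{\pi(i)}\right)
=\sum_{\pi\in\msn}\theta^{\cyc(\pi)}\prod_{i=1}^n\left(u_{\pi(i)}+v_i\right),\\
\mt_\theta V(\bu)&=\frac{1}{(\theta)_n}\sum_{\pi\in\msn}\theta^{\cyc(\pi)}V\left(u_{\pi(1)},\ldots,u_{\pi(n)}\right).
\end{align*}
The first is the $\theta$-permanent of the matrix $(u_i+v_j)$ in the sense of Vere-Jones~\cite{VereJones88},
and the second is the average of $V$ under the Ewens measure.

The stability of $W_n(\bu,\bv;1)$ is Grace's apolarity theorem. Ruelle~\cite{Ruelle02} studied other
combinations of the products $\prod_i(u_i+v_{\pi(i)})$ with the same property.
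Borcea, Br\"and\'en and Liggett~\cite{BBL09} proved that stability survives a convex combination of the identity and one
transposition, and Br\"and\'en and Wagner~\cite{BW09} determined when it survives the uniform average over a subgroup of $\msn$.
A cycle weight also occurs in the stable multivariate Eulerian polynomials of~\cite{BHVW11}, for a different matrix.

\subsection{Main results}
\begin{theorem}\label{mainthm01}
Let $n\geqslant 1$ and let $\theta\geqslant 1$ be real.
\begin{itemize}
\item[$(i)$] The polynomial $W_n(\bu,\bv;\theta)$ is stable;
\item[$(ii)$] Let $C$ be an open half-plane or an open disk. If a multiaffine polynomial $V$ has no zero in $C^n$,
then $\mt_\theta V$ has no zero in $C^n$.
\end{itemize}
\end{theorem}

A stable polynomial in one variable with real coefficients has only real zeros. So part $(i)$ has the following consequence.
\begin{corollary}\label{corAdd}
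If $\theta\geqslant 1$ and the numbers $u_i,v_i$ are real, then
$$\sum_{\pi\in\msn}\theta^{\cyc(\pi)}\prod_{i=1}^n\left(t+u_i+v_{\pi(i)}\right)$$
has only real zeros.
\end{corollary}

Some lower bound on $\theta$ is necessary. For $\bu=(2,0,-2)$ and $\bv=(0,2,-2)$, the polynomial in Corollary~\ref{corAdd} is
$$\theta(\theta+1)\left(\theta(t^3-12t-16)+2(t^3-6t+8)\right).$$
It has nonreal zeros for all small $\theta>0$, because $t^3-6t+8$ does.

\subsection{A key Lemma}
To a complex $2\times 2$ matrix $g=(g_{ij})$ we attach the polynomial
$$g[u,v]=\begin{pmatrix}1&v\end{pmatrix}g\begin{pmatrix}u\\1\end{pmatrix}=g_{11}u+g_{12}+g_{21}uv+g_{22}v.$$
Let $\Gamma$ be the set of matrices $g$ for which $g[u,v]$ is stable, and let $\GR$ be the set of real matrices in $\Gamma$.
Up to a Cayley transform, $\Gamma$ is the cone over the closed tetrablock of Abouhajar, White and Young~\cite{AWY07}.
We prove directly the few facts about it that we use. Denote by $I$ the identity matrix and by $E_{ij}$ the matrix units.

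\begin{lemma}\label{lemGamma}
The set $\Gamma$ has the following properties.
\begin{itemize}
\item[$(i)$] The set $\Gamma\cup\{0\}$ is closed. The set $\Gamma$ is invariant under nonzero scalars,
and under multiplication on either side by a real matrix of positive determinant;
\item[$(ii)$] A real matrix $g\neq 0$ lies in $\Gamma$ if and only if $\det g\geqslant 0$;
\item[$(iii)$] If $g',g''$ are real and $g'+\ii g''\in\Gamma$, then $g'+zg''\in\Gamma$ for all $z\in\HH$;
\item[$(iv)$] If $X\neq 0$ is real, $\tr X=0$ and $\det X\geqslant 0$, then there is a sign $\varepsilon$ such that
$I+zX\in\Gamma$ whenever $\varepsilon\im z\geqslant 0$;
\item[$(v)$] If $\im p\leqslant 0\leqslant\im q$, then $\left(\begin{smallmatrix}1&q\\p&pq\end{smallmatrix}\right)\in\Gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
$(i)$ Closedness is Hurwitz's theorem. Multiplication by a real matrix of positive determinant applies an automorphism of $\HH$
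to $u$ or to $v$, and multiplies $g[u,v]$ by a factor without zeros in $\HH$.

$(ii)$ If $\det g=0$, then $g[u,v]$ is the product of a nonzero real affine function of $u$ and one of $v$, so it is stable.
If $\det g\neq 0$ and $u\in\HH$, then $g[u,v]=0$ means that $v=-(g_{11}u+g_{12})/(g_{21}u+g_{22})$.
The imaginary part of this number has the sign of $-\det g$.

$(iii)$ Put $g=g'+\ii g''$ and $\overline{g}=g'-\ii g''$. Write $(u,v)\in\HH^2$ as $\xi+\ii\eta$ with $\xi,\eta\in\mathbb{R}^2$.
The polynomial $w\mapsto g[\xi+w\eta]$ has no zero in $\HH$, so its modulus at $\ii$ is at least its modulus at $-\ii$.
This says that $|g[u,v]|\geqslant|\overline{g}[u,v]|$. Now use
$$2(g'+zg'')=(1-\ii z)g+(1+\ii z)\overline{g},\qquad |1-\ii z|>|1+\ii z|.$$

$(iv)$ Let $d=\det X$ and $X_0=E_{12}-dE_{21}$. The matrix $X$ is similar to $X_0$ over $\mathbb{R}$,
and $E_{11}-E_{22}$ conjugates $X_0$ to $-X_0$. So $X$ is conjugate to $X_0$ or $-X_0$ by a real matrix of positive determinant,
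and by $(i)$ it is enough to treat $X_0$. We have $(I+zX_0)[u,v]=(u+v)(1+zw)$, where
$$w=\frac{1}{u+v}-\frac{d}{1/u+1/v}.$$
For $u,v\in\HH$ we have $\im w<0$, and hence $1+zw\neq 0$ when $\im z\geqslant 0$.

$(v)$ The attached polynomial is $(u+q)(1+pv)$.
\end{proof}

Let $\mh_n$ be the space of complex homogeneous polynomials of degree $n$ in the entries of $g$.
Write $\partial_{ij}=\partial/\partial g_{ij}$ and
$$\tau=g_{11}+g_{22},\qquad \delta=\partial_{11}+\partial_{22},\qquad \Omega=\partial_{11}\partial_{22}-\partial_{12}\partial_{21}.$$
The operators $\delta$ and $\Omega$ will play the roles of $e_1$ and $e_2$. We define an operator on $\mh_n$ by
\begin{equation}\label{L-def}
\ml=-\tau^2\Omega+(\theta+n-1)\tau\delta-n(2\theta+n-1).
\end{equation}
For any rational function $R$, the product rule gives $\delta(\tau^jR)=\tau^j\delta R+2j\tau^{j-1}R$ and
$\Omega(\tau^jR)=\tau^j\Omega R+j\tau^{j-1}\delta R+j(j-1)\tau^{j-2}R$. Therefore
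\begin{equation}\label{L-tri}
\ml(\tau^jR)=-\tau^{j+2}\Omega R+(\theta+n-1-j)\tau^{j+1}\delta R-(n-j)(2\theta+n-j-1)\tau^jR.
\end{equation}
The following minimum principle is the heart of the proof.

\begin{lemma}\label{lemKey}
Let $n\geqslant 1$ and $\theta\geqslant 1$, and suppose that $M\in\mh_n$ has no zero in $\Gamma$.
If $|\tau^n/M|$ attains its maximum over $\GR$ at $g_0$, then
$$\re\frac{\ml M(g_0)}{M(g_0)}\geqslant-\frac{n}{2}.$$
\end{lemma}
\begin{proof}
We begin with an inequality in one variable. Let
\begin{equation}\label{psi-form}
\psi(z)=\prod_{k}\frac{1+r_kz}{1+\rho z}
\end{equation}
be a finite product in which $\rho$ is real and all the numbers $\im r_k$ have the same sign. We claim that
\begin{equation}\label{psi-ineq}
\re\psi'(0)=0\quad\Longrightarrow\quad\re\psi''(0)\leqslant 0.
\end{equation}
With $s_k=r_k-\rho$, we have $\psi'(0)=\sum s_k$ and $\psi''(0)=(\sum s_k)^2-\sum s_k^2-2\rho\sum s_k$.
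If $\re\sum s_k=0$, then
$$\re\psi''(0)=-\Bigl(\sum\im s_k\Bigr)^2+\sum(\im s_k)^2-\sum(\re s_k)^2\leqslant 0,$$
as claimed.

Since $I\in\GR$, the maximum is positive, and so $\tau(g_0)\neq 0$. The function $F=M/\tau^n$ is homogeneous of degree $0$,
and $|F|$ attains its minimum over $\GR$ at $g_0$. Multiplying $M$ by a constant, we may assume that $F(g_0)=1$.
By~\eqref{L-tri} with $j=n$,
\begin{equation}\label{LF}
\frac{\ml M}{M}=-\tau^2\Omega F+(\theta-1)\tau\delta F\qquad\text{at $g_0$}.
\end{equation}
Both terms on the right are unchanged when $g_0$ is multiplied by a nonzero real number.
For $s\geqslant 0$, the matrix $g_0+s\tau(g_0)I$ has nonzero trace and has determinant $\det g_0+(s+s^2)\tau(g_0)^2\geqslant 0$,
so it lies in $\GR$. Differentiating $|F|$ at $s=0$, we get $\re(\tau\delta F)(g_0)\geqslant 0$.
Since $\theta\geqslant 1$, it remains to show that $\re(\tau^2\Omega F)(g_0)\leqslant n/2$. There are two cases.

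\smallskip
{\it Case 1: $\det g_0>0$.} We may assume that $\det g_0=1$. For a real matrix $X$, put $\psi_X(z)=F(g_0+zg_0X)$.
All real matrices near $g_0$ lie in $\GR$. Hence $|\psi_X|$ has a local minimum on the real line at $0$, and $\re\psi_X'(0)=0$.

Suppose that $X\neq 0$, $\tr X=0$ and $\det X\geqslant 0$. Then $g_0X\in\GR$, so $M(g_0+zg_0X)$ has degree exactly $n$ in $z$.
By Lemma~\ref{lemGamma}$(i),(iv)$, its zeros lie either all in $\HH$ or all in $-\HH$.
Thus $\psi_X$ has the form~\eqref{psi-form}, and $\im\psi_X'(0)=\sum\im r_k\neq 0$.

On the real matrices of trace zero, the quadratic form $\det$ has signature $(1,2)$.
We have just shown that the kernel of the real linear form $X\mapsto\im\psi_X'(0)$ on this space is a plane on which $\det$
is negative definite. Choose an orthogonal basis $Y_1,Y_2$ of this plane with $\det Y_1=\det Y_2=-1$,
and a matrix $J$ of trace zero, orthogonal to the plane, with $\det J=1$.
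Then $g_0,g_0J,g_0Y_1,g_0Y_2$ is an orthogonal basis of all real matrices, on which $\det$ takes the values $1,1,-1,-1$.
The Laplacian of a nondegenerate quadratic form does not depend on the choice of such a basis, and the basis
$I$, $E_{12}-E_{21}$, $E_{11}-E_{22}$, $E_{12}+E_{21}$ shows that the Laplacian of $\det$ is $4\Omega$. So
$$4\Omega F(g_0)=\psi_I''(0)+\psi_J''(0)-\psi_{Y_1}''(0)-\psi_{Y_2}''(0).$$
The function $\psi_I$ is constant by homogeneity, and $\re\psi_J''(0)\leqslant 0$ by~\eqref{psi-ineq}.
For $Y=Y_1,Y_2$ we have $\psi_Y'(0)=0$, so the local minimum forces $\re\psi_Y''(0)\geqslant 0$.
Hence $\re\Omega F(g_0)\leqslant 0$.

\smallskip
{\it Case 2: $\det g_0=0$.} We may assume that $\tau(g_0)=1$, so that $g_0$ is an idempotent of rank one.
It is conjugate to $E_{11}$ by a real matrix of positive determinant. Such a conjugation preserves
$\Gamma$, $\GR$, $\tau$ and $\det$, and therefore commutes with $\Omega$. So we may take $g_0=E_{11}$. Put
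$$h(p,q)=M\begin{pmatrix}1&q\\p&pq\end{pmatrix}=(1+pq)^nF\begin{pmatrix}1&q\\p&pq\end{pmatrix}.$$
Subscripts of $h$ denote partial derivatives at the origin.
Since $\partial_{22}F$ is homogeneous of degree $-1$, Euler's relation gives $\partial_{11}\partial_{22}F=-\partial_{22}F$ at $g_0$.
By the chain rule,
\begin{equation}\label{hpq}
-\Omega F(g_0)=(\partial_{22}F+\partial_{12}\partial_{21}F)(g_0)=h_{pq}-n.
\end{equation}
We have $h(0,0)=1$, and the minimality of $|F(g_0)|$ gives
\begin{equation}\label{h-min}
|h(p,q)|\geqslant(1+pq)^n\quad\text{for all small real $p,q$}.
\end{equation}
In particular, $h_p$ and $h_q$ are purely imaginary.
By Lemma~\ref{lemGamma}$(v)$, we have $h(p,q)\neq 0$ when $\im p\leqslant 0\leqslant\im q$.
The polynomials $h(p,0)$ and $h(0,q)$ have degree $n$, since $E_{21},E_{12}\in\Gamma$,
and their zeros lie in $\HH$ and in $-\HH$, respectively. It follows that $\im h_p>0>\im h_q$.

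Choose $\lambda>0$ with $\lambda h_p+h_q/\lambda=0$, and put $\psi_{\pm}(z)=h(\pm\lambda z,z/\lambda)$.
Then $\psi_+'(0)=0$, and~\eqref{h-min} yields $\re\psi_+''(0)\geqslant 2n$.
All zeros of the polynomial $\psi_-$ lie in $-\HH$, so it has the form~\eqref{psi-form} with $\rho=0$.
As $\re\psi_-'(0)=0$, we get $\re\psi_-''(0)\leqslant 0$ from~\eqref{psi-ineq}. Therefore
$$4\re h_{pq}=\re\left(\psi_+''(0)-\psi_-''(0)\right)\geqslant 2n.$$
By~\eqref{hpq}, we obtain $\re\Omega F(g_0)\leqslant n/2$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{mainthm01}}
We follow the zeros along the flow $\mathrm{e}^{s\ml}$. The use of a diffusion to control zeros goes back to P\'olya and
de Bruijn (see~\cite{deBruijn50}), and the symmetric exclusion process plays a similar role in~\cite{BBL09}.

\smallskip
(A) We first identify the limit of the flow. For a $2\times 2$ matrix $A$, put $\ell_A(g)=\tr(Ag)$. The right-hand side of
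\begin{equation}\label{Lambda-def}
\Lambda(\ell_{A_1}\cdots\ell_{A_r})=\sum_{\pi\in\mathfrak{S}_r}\theta^{\cyc(\pi)}
\prod_{(i_1\,i_2\cdots i_l)}\tr\left(A_{i_1}A_{i_2}\cdots A_{i_l}\right),
\end{equation}
where the product is over the cycles of $\pi$, is multilinear and symmetric in $A_1,\ldots,A_r$.
So~\eqref{Lambda-def} defines a linear functional on each $\mh_r$, with $\Lambda(1)=1$.
Note that $\tau=\ell_I$. An extra entry carrying the matrix $I$ either is a fixed point, of weight $2\theta$,
or follows one of the other entries and changes no trace. Hence
\begin{equation}\label{Lambda-tau}
\Lambda(\tau R)=(2\theta+r)\Lambda(R)\quad\text{for $R\in\mh_r$}.
\end{equation}

Let $x,y$ be the eigenvalues of $A$, so that $e_1=\tr A$, $e_2=\det A$ and $\Lambda(\ell_A^r)=C_r$.
We have $\delta\ell_A^n=ne_1\ell_A^{n-1}$ and $\Omega\ell_A^n=n(n-1)e_2\ell_A^{n-2}$.
From~\eqref{L-def} and~\eqref{Lambda-tau},
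$$\frac{\Lambda(\ml\ell_A^n)}{n(2\theta+n-1)}=-(n-1)(2\theta+n-2)e_2C_{n-2}+(\theta+n-1)e_1C_{n-1}-C_n,$$
which is zero by Proposition~\ref{propRec}. The powers $\ell_A^n$ span $\mh_n$. Thus $\Lambda\circ\ml=0$ on $\mh_n$,
and $\Lambda$ is constant along the flow.

By~\eqref{L-tri}, the operator $\ml$ preserves the chain
$\mh_n\supset\tau\mh_{n-1}\supset\cdots\supset\tau^n\mh_0\supset 0$,
and it acts on the successive quotients by the scalars $-(n-j)(2\theta+n-j-1)$, $0\leqslant j\leqslant n$.
So $0$ is a simple eigenvalue, with eigenvector $\tau^n$, and all other eigenvalues are negative.
Hence $\mathrm{e}^{s\ml}M$ converges to a multiple of $\tau^n$. Since $\Lambda(\tau^n)=(2\theta)_n$, we find that
\begin{equation}\label{limit}
\lim_{s\rightarrow\infty}\mathrm{e}^{s\ml}M=\frac{\Lambda(M)}{(2\theta)_n}\,\tau^n\quad\text{for all $M\in\mh_n$}.
\end{equation}

\smallskip
(B) Suppose that $M\in\mh_n$ has no zero in $\Gamma$. We show that $M_s=\mathrm{e}^{s\ml}M$ has no zero in $\Gamma$ for any $s\geqslant 0$.
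The matrices of norm one in $\Gamma$ form a compact set, so the set of times at which $M_s$ has a zero in $\Gamma$ is closed.
Assume that it is nonempty, and let $s_0>0$ be its least element. For $0\leqslant s<s_0$, put
$$\mu(s)=\log\max_{g\in\GR}\left|\frac{\tau(g)^n}{M_s(g)}\right|.$$
By homogeneity and compactness, the maximum exists and $\mu$ is continuous.
Fix $0<s<s_0$ and let the maximum at time $s$ be attained at $g_0$. For $0\leqslant r<s$, we have
$$\mu(s)-\mu(r)\leqslant\log|M_r(g_0)|-\log|M_s(g_0)|.$$
Lemma~\ref{lemKey} then gives
$$\limsup_{r\uparrow s}\frac{\mu(s)-\mu(r)}{s-r}\leqslant-\re\frac{\ml M_s(g_0)}{M_s(g_0)}\leqslant\frac{n}{2}.$$
A continuous function with this bound on its upper left derivative satisfies $\mu(s)\leqslant\mu(0)+ns/2$.
Letting $s\uparrow s_0$, we see that $M_{s_0}(g)\neq 0$ for every $g\in\GR$ with $\tau(g)\neq 0$.
If $g\in\GR$ and $\tau(g)=0$, then~\eqref{L-def} gives $M_s(g)=\mathrm{e}^{-n(2\theta+n-1)s}M(g)\neq 0$ for all $s$.
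Thus $M_{s_0}$ has no zero in $\GR$.

Now let $g=g'+\ii g''\in\Gamma$, with $g',g''$ real. By Lemma~\ref{lemGamma}$(iii)$, the polynomial
$z\mapsto M_s(g'+zg'')$ is stable for $s<s_0$. Choose a real $z_0$ with $g'+z_0g''\neq 0$.
This matrix lies in $\GR$, because $\Gamma\cup\{0\}$ is closed. So $M_{s_0}(g'+zg'')$ is nonzero at $z_0$,
and it is stable by Hurwitz's theorem. Taking $z=\ii$, we get $M_{s_0}(g)\neq 0$.
Since $g\in\Gamma$ was arbitrary, this contradicts the choice of $s_0$.

\smallskip
(C) Let $M(g)=\prod_{i=1}^ng[u_i,v_i]$. We have $g[u_i,v_i]=\ell_{A_i}(g)$, where $A_i$ is the product of the column $(u_i,1)^{\mathsf T}$
and the row $(1,v_i)$. In~\eqref{Lambda-def}, a cycle of $\pi$ contributes the product of $v_i+u_{\pi(i)}$ over its entries $i$.
Hence $\Lambda(M)=W_n(\bu,\bv;\theta)$.

If all $u_i,v_i$ lie in $\HH$, then $M$ has no zero in $\Gamma$, by the definition of $\Gamma$.
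By (B), the value $M_s(I)$ is therefore a stable polynomial in $\bu,\bv$ for every $s\geqslant 0$.
By~\eqref{limit}, these multiaffine polynomials converge coefficientwise to $2^nW_n(\bu,\bv;\theta)/(2\theta)_n$,
which is not the zero polynomial. This proves $(i)$.

For $C=\HH$, part $(ii)$ follows from $(i)$ and Proposition~\ref{propBB}. Indeed, $\mt_\theta V$ cannot vanish identically,
since it agrees with $V$ when all variables are equal.
In general, let $\phi(z)=(az+b)/(cz+d)$ map $\HH$ onto $C$. A multiaffine polynomial $V$ has no zero in $C^n$ if and only if
the multiaffine polynomial $V(\phi(u_1),\ldots,\phi(u_n))\prod_i(cu_i+d)$ is stable.
This substitution commutes with $\mt_\theta$, and $(ii)$ follows. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Toeplitz minors and rectangular Jack polynomials}\label{secJack}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Preliminary}
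Fix $\alpha>0$ and $m,n\geqslant 1$, and let $\bx=(x_1,\ldots,x_n)$. We write $P_\lambda^{(\alpha)}$ for the monic Jack polynomial,
as in~\cite[Section~VI.10]{Macdonald95}, and $(m^k)$ for the partition with $k$ parts equal to $m$.
For $\alpha=1$ one gets the Schur polynomial $s_\lambda$.
If $f(t)=a_0\prod_{i=1}^n(1+x_it)$, then the dual Jacobi--Trudi identity says that
\begin{equation}\label{JT}
\Delta_m(k)=a_0^m\,s_{(m^k)}(\bx).
\end{equation}

Let $z_1,\ldots,z_m$ be random points on the unit circle with joint density proportional to
\begin{equation}\label{CBE}
\prod_{1\leqslant i<j\leqslant m}|z_i-z_j|^{2\alpha}.
\end{equation}
We recall three facts from~\cite[Chapter~VI]{Macdonald95}. The dual Cauchy identity reads
$$\prod_{i=1}^n\prod_{j=1}^m(1+x_iz_j)=\sum_\lambda P_\lambda^{(\alpha)}(\bx)P_{\lambda'}^{(1/\alpha)}(z_1,\ldots,z_m),$$
the polynomials $P_\mu^{(1/\alpha)}(z_1,\ldots,z_m)$ are pairwise orthogonal for the density~\eqref{CBE},
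and $P_{(k^m)}^{(1/\alpha)}(z_1,\ldots,z_m)=(z_1\cdots z_m)^k$.
Together they give the known integral formula (compare~\cite{Matsumoto08})
\begin{equation}\label{Jack-int}
P_{(m^k)}^{(\alpha)}(\bx)=\EE\Bigl[(z_1\cdots z_m)^{-k}\prod_{i=1}^n\prod_{j=1}^m(1+x_iz_j)\Bigr]
\quad\text{for $0\leqslant k\leqslant n$}.
\end{equation}

Throughout this section, set
$$\theta_j=1+(m-j)\alpha\quad\text{for $1\leqslant j\leqslant m-1$}.$$
Killip and Nenciu generated the law~\eqref{CBE} by the Szeg\H{o} recurrence with independent coefficients.

\begin{proposition}[{\cite{Killip04}}]\label{propKN}
Let $c_1,\ldots,c_m$ be independent. For $j<m$, let $c_j$ have density proportional to $(1-|c|^2)^{\theta_j-2}$ on the unit disk,
and let $c_m$ be uniform on the unit circle. Define $\Phi_0=\Psi_0=1$ and
\begin{equation}\label{Szego}
\Phi_j(x)=x\Phi_{j-1}(x)+\overline{c_j}\,\Psi_{j-1}(x),\qquad \Psi_j(x)=c_jx\Phi_{j-1}(x)+\Psi_{j-1}(x).
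\end{equation}
Then the polynomial $\Psi_m(x)$ has the same law as $\prod_{j=1}^m(1+z_jx)$, where the $z_j$ are distributed according to~\eqref{CBE}.
\end{proposition}

In the notation of~\cite{Killip04}, we have $\beta=2\alpha$, the Verblunsky coefficients are $-c_1,\ldots,-c_m$, and $\Psi_j=\Phi_j^*$.
The result is stated there for the zeros of $\Phi_m$. The form above follows because~\eqref{CBE} is invariant
under $z\mapsto-\overline{z}$.

\subsection{A key Lemma}
Define the {\it normalized polynomial}
$$N(t;\bx)=\sum_{k=0}^n\binom{n}{k}\frac{P_{(m^k)}^{(\alpha)}(\bx)}{P_{(m^k)}^{(\alpha)}(1,\ldots,1)}\,t^k.$$
Let $\mx V(\bu)=V(x_1u_1,\ldots,x_nu_n)$, and define multiaffine polynomials by
\begin{equation}\label{V-def}
V_0=\prod_{i=1}^n(1+x_iu_i),\qquad V_j=\mx\,\mt_{\theta_j}V_{j-1}\quad\text{for $1\leqslant j\leqslant m-1$}.
\end{equation}

\begin{lemma}\label{lemJack}
We have $N(t;\bx)=V_{m-1}(t,\ldots,t)$. Explicitly,
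\begin{equation}\label{N-perm}
N(t;\bx)=\sum_{\pi_1,\ldots,\pi_{m-1}\in\msn}\;\prod_{j=1}^{m-1}\frac{\theta_j^{\cyc(\pi_j)}}{(\theta_j)_n}
\prod_{i=1}^n\left(1+t\,x_ix_{\pi_1(i)}x_{\pi_2\pi_1(i)}\cdots x_{\pi_{m-1}\cdots\pi_1(i)}\right).
\end{equation}
Moreover, for $0\leqslant k\leqslant n$,
\begin{equation}\label{N-P}
P_{(m^k)}^{(\alpha)}(\bx)=\prod_{j=1}^{m-1}\frac{(\theta_j)_n}{(\theta_j)_k(\theta_j)_{n-k}}\cdot[t^k]N(t;\bx).
\end{equation}
\end{lemma}
\begin{proof}
Let $S,T\subseteq[n]$ have size $k$, and let $l=|S\setminus T|$. We first check that
\begin{equation}\label{count}
\sum_{\pi(S)=T}\theta^{\cyc(\pi)}=(\theta)_k(\theta)_{n-k}\frac{l!}{(\theta)_l}.
\end{equation}
Suppose that $i\in S\cap T$. Deleting $i$ from its cycle gives a permutation that maps $S\setminus\{i\}$ onto $T\setminus\{i\}$.
Conversely, $i$ can be put back either as a fixed point or after any entry of $S\setminus\{i\}$, which contributes the factor $\theta+k-1$.
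Applied to the complements, the same argument shows that an entry outside $S\cup T$ contributes the factor $\theta+n-k-1$.
By induction, we are reduced to the case in which $S$ and $T$ are complementary sets of size $l$.
There $\pi$ is determined by an arbitrary bijection $\pi|_S$ from $S$ to $T$ and an arbitrary permutation $\pi^2|_S$ of $S$,
and the latter has as many cycles as $\pi$. The sum is then $l!(\theta)_l$, which proves~\eqref{count}.

Write $u^S=\prod_{i\in S}u_i$. For $1\leqslant j\leqslant m-1$, define a linear operator on multiaffine polynomials by
$$\mk_ju^S=\EE\prod_{i\in S}(c_j+u_i)\prod_{i\notin S}(1+\overline{c_j}u_i).$$
The coefficient of $u^T$ is $\EE\bigl[c_j^{|S\setminus T|}\,\overline{c_j}^{\,|T\setminus S|}\bigr]$.
By rotation invariance, it vanishes unless $|T|=|S|$. In that case, with $l=|S\setminus T|$, it equals
$$(\theta_j-1)\int_0^1r^l(1-r)^{\theta_j-2}\,dr=\frac{l!}{(\theta_j)_l}.$$
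Comparing with~\eqref{count}, we obtain
\begin{equation}\label{K-T}
\mk_ju^S=\frac{(\theta_j)_n}{(\theta_j)_k(\theta_j)_{n-k}}\,\mt_{\theta_j}u^S\quad\text{when $|S|=k$}.
\end{equation}

Next, put $U_j(\bu)=\EE\prod_{i=1}^n\bigl(\Psi_j(x_i)+x_iu_i\Phi_j(x_i)\bigr)$, so that $U_0=V_0$. By~\eqref{Szego},
$$\Psi_j(x)+w\Phi_j(x)=(1+\overline{c_j}w)\Psi_{j-1}(x)+(c_j+w)\,x\Phi_{j-1}(x).$$
Take $x=x_i$ and $w=x_iu_i$, and multiply over $i$. Since $c_j$ is independent of $(\Phi_{j-1},\Psi_{j-1})$,
we get $U_j=\mx\,\mk_jU_{j-1}$ for $1\leqslant j\leqslant m-1$.
The coefficient of $x^m$ in $\Psi_m=\Psi_{m-1}+c_mx\Phi_{m-1}$ is $c_m$.
Using~\eqref{Jack-int} and Proposition~\ref{propKN}, and averaging over $c_m$ first, we find that
$$P_{(m^k)}^{(\alpha)}(\bx)=\EE\Bigl[c_m^{-k}\prod_{i=1}^n\Psi_m(x_i)\Bigr]=[t^k]\,U_{m-1}(t,\ldots,t).$$
The operators $\mx$, $\mk_j$ and $\mt_{\theta_j}$ preserve homogeneous components. So~\eqref{K-T} gives
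$$P_{(m^k)}^{(\alpha)}(\bx)=\prod_{j=1}^{m-1}\frac{(\theta_j)_n}{(\theta_j)_k(\theta_j)_{n-k}}\cdot[t^k]\,V_{m-1}(t,\ldots,t).$$
When $\bx=(1,\ldots,1)$, we have $V_{m-1}(t,\ldots,t)=(1+t)^n$. Dividing the last identity by this special case shows that
$N(t;\bx)=V_{m-1}(t,\ldots,t)$, and then~\eqref{N-P} follows. Expanding~\eqref{V-def} gives~\eqref{N-perm}.
\end{proof}

For $m=2$ and $\alpha=1$, the nonzero entries of $\mk_1$ are $1/(l+1)$, and the computation of $U_1(1,\ldots,1)$ reproduces
Br\"and\'en's identity~\eqref{BrandenId}.

\subsection{Main results}
\begin{theorem}\label{mainthm02}
Let $\alpha>0$ and $m,n\geqslant 1$.
\begin{itemize}
\item[$(i)$] If $x_1,\ldots,x_n>0$, then $N(t;\bx)$ has only negative zeros;
\item[$(ii)$] If $x_1,\ldots,x_n>0$, then $\sum_{k=0}^nP_{(m^k)}^{(\alpha)}(\bx)\,t^k$ has only negative zeros;
\item[$(iii)$] If the $x_i$ are complex numbers with $0<a\leqslant|x_i|\leqslant b$, then every zero of $N(t;\bx)$ satisfies
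$b^{-m}\leqslant|t|\leqslant a^{-m}$. In particular, if all $x_i$ lie on the unit circle, then so do all zeros of $N(t;\bx)$.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)$ The polynomial $V_0$ is stable. The operator $\mx$ preserves stability because the $x_i$ are positive,
and each $\mt_{\theta_j}$ does so by Theorem~\ref{mainthm01}, since $\theta_j>1$.
Hence $V_{m-1}$ is stable, and by Lemma~\ref{lemJack} so is $N(t;\bx)$.
By~\eqref{N-perm}, the coefficients of $N(t;\bx)$ are positive. Its zeros are therefore real and negative.

$(ii)$ A classical theorem of Laguerre states that if $c>0$ and the real polynomial $\sum_kb_kt^k$ has only real zeros,
then so does $\sum_kb_kt^k/(c)_k$ (see~\cite{Craven04}). Reversing the coefficients, we see that division by $(c)_{n-k}$ has the same effect.
Apply both operations to $N(t;\bx)$ with $c=\theta_1,\ldots,\theta_{m-1}$.
By~\eqref{N-P}, the result is the polynomial in $(ii)$, and its coefficients are positive.

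$(iii)$ Let $B_r=\{z:|z|<r\}$. The polynomial $V_0$ has no zero in $B_{1/b}^n$.
If a multiaffine polynomial $V$ has no zero in $B_r^n$, then neither has $\mt_{\theta_j}V$, by Theorem~\ref{mainthm01},
and so $\mx\,\mt_{\theta_j}V$ has no zero in $B_{r/b}^n$. Thus $N(t;\bx)\neq 0$ for $|t|<b^{-m}$.
The upper bound follows by applying this to $1/x_1,\ldots,1/x_n$, since~\eqref{N-perm} gives
$$t^nN(1/t;\bx)=(x_1\cdots x_n)^mN(t;1/x_1,\ldots,1/x_n).\eqno\qed$$
\renewcommand{\qedsymbol}{}
\end{proof}

Now take $\alpha=1$. Then $\theta_j$ runs over $2,\ldots,m$, and $(j+1)_k=(k+j)!/j!$.
A real polynomial of degree $n$ with only negative zeros has the form $a_0\prod_i(1+x_it)$ with $a_0\neq 0$ and $x_i>0$.
Combining Theorem~\ref{mainthm02} with~\eqref{JT} and~\eqref{N-P}, we settle Conjecture~\ref{conjFisk}.

\begin{corollary}\label{corFisk}
Let $f(t)=\sum_{k=0}^na_kt^k$ be a real polynomial of degree $n$ with only negative zeros. For every $m\geqslant 1$, the polynomial
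$$\mf_mf(t)=\sum_{k=0}^n\det\left(a_{k-i+j}\right)_{i,j=1}^m\,t^k$$
has only negative zeros. The same is true of
\begin{equation}\label{strong}
\sum_{k=0}^n\Bigl(\prod_{r=1}^{m-1}(k+r)!\,(n-k+r)!\Bigr)\det\left(a_{k-i+j}\right)_{i,j=1}^m\,t^k.
\end{equation}
\end{corollary}

By Laguerre's theorem, the assertion about~\eqref{strong} implies the one about $\mf_mf$.
For $m=2$, it strengthens Br\"and\'en's theorem to the statement that
$$\sum_{k=0}^n(k+1)!\,(n-k+1)!\left(a_k^2-a_{k-1}a_{k+1}\right)t^k$$
has only negative zeros. The normalization is tight in the sense that, for $f=(1+t)^n$, the polynomial~\eqref{strong}
is a constant multiple of $(1+t)^n$, so that all of Newton's inequalities become equalities.

\begin{example}
Let $m=3$, $\alpha=1$ and $f(t)=(1+t)^2(1+2t)$. Then
$$\mf_3f(t)=1+26t+49t^2+8t^3,\qquad 10N(t;1,1,2)=10+78t+147t^2+80t^3.$$
The second polynomial alternates in sign at $t=-1,-4/5,-1/2,-1/8$. So its three zeros lie in $[-1,-1/8]$,
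in agreement with Theorem~\ref{mainthm02}.
\end{example}

The definition of $\mf_m$ makes sense for power series, and the result passes to the limit.
\begin{corollary}
Let $f(t)=\mathrm{e}^{\gamma t}\prod_{i\geqslant 1}(1+x_it)$, where $\gamma\geqslant 0$, $x_i\geqslant 0$ and $\sum x_i<\infty$.
Then $\mf_mf$ is an entire function of the same form for every $m\geqslant 1$.
\end{corollary}
\begin{proof}
Let $f_r(t)=(1+\gamma t/r)^r\prod_{i\leqslant r}(1+x_it)$. By Corollary~\ref{corFisk}, the polynomial $\mf_mf_r$ is a product of factors
$1+yt$ with $y>0$. Hence $|\mf_mf_r(t)|\leqslant\mathrm{e}^{d_r|t|}$, where $d_r$ is its linear coefficient.
Each coefficient of $\mf_mf_r$ converges to the corresponding coefficient of $\mf_mf$.
In particular, the $d_r$ are bounded, and the convergence is locally uniform by Montel's theorem.
By the Laguerre--P\'olya theorem (see~\cite{Craven04}), a locally uniform limit of such products has the stated form.
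\end{proof}

\begin{thebibliography}{99}

\bibitem{AWY07}
A.A. Abouhajar, M.C. White, N.J. Young, A Schwarz lemma for a domain related to $\mu$-synthesis,
\emph{J. Geom. Anal.} 17 (2007), 717--750.

\bibitem{Borcea09}
J. Borcea, P. Br\"and\'en, The Lee--Yang and P\'olya--Schur programs. I. Linear operators preserving stability,
\emph{Invent. Math.} 177 (2009), 541--569.

\bibitem{BBL09}
J. Borcea, P. Br\"and\'en, T.M. Liggett, Negative dependence and the geometry of polynomials,
\emph{J. Amer. Math. Soc.} 22 (2009), 521--567.

\bibitem{Branden11}
P. Br\"and\'en, Iterated sequences and the geometry of zeros, \emph{J. Reine Angew. Math.} 658 (2011), 115--131.

\bibitem{BHVW11}
P. Br\"and\'en, J. Haglund, M. Visontai, D.G. Wagner, Proof of the monotone column permanent conjecture,
in: \emph{Notions of Positivity and the Geometry of Polynomials}, Birkh\"auser, 2011, 63--78.

\bibitem{BW09}
P. Br\"and\'en, D.G. Wagner, A converse to the Grace--Walsh--Szeg\H{o} theorem,
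\emph{Math. Proc. Cambridge Philos. Soc.} 147 (2009), 447--453.

\bibitem{deBruijn50}
N.G. de Bruijn, The roots of trigonometric integrals, \emph{Duke Math. J.} 17 (1950), 197--226.

\bibitem{Chen93}
W.Y.C. Chen, Context-free grammars, differential operators and formal power series,
\emph{Theoret. Comput. Sci.} 117 (1993), 113--129.

\bibitem{Chen22}
W.Y.C. Chen, A.M. Fu, A context-free grammar for the $e$-positivity of the trivariate second-order Eulerian polynomials,
\emph{Discrete Math.} 345 (2022), 112661.

\bibitem{Craven04}
T. Craven, G. Csordas, Composition theorems, multiplier sequences and complex zero decreasing sequences,
in: \emph{Value Distribution Theory and Related Topics}, Kluwer, 2004, 131--166.

\bibitem{Dumont96}
D. Dumont, Grammaires de William Chen et d\'erivations dans les arbres et arborescences,
\emph{S\'em. Lothar. Combin.} 37 (1996), Art. B37a.

\bibitem{Fisk08}
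S. Fisk, Questions about determinants and polynomials, arXiv:0808.1850.

\bibitem{Grabarek13}
L. Grabarek, A new class of non-linear stability preserving operators,
\emph{Complex Var. Elliptic Equ.} 58 (2013), 887--898.

\bibitem{Killip04}
R. Killip, I. Nenciu, Matrix models for circular ensembles, \emph{Int. Math. Res. Not.} 2004, no. 50, 2665--2701.

\bibitem{Ma19}
S.-M. Ma, J. Ma, Y.-N. Yeh, $\gamma$-positivity and partial $\gamma$-positivity of descent-type polynomials,
\emph{J. Combin. Theory Ser. A} 167 (2019), 257--293.

\bibitem{Ma21}
S.-M. Ma, J. Ma, J. Yeh, Y.-N. Yeh, Eulerian polynomials, Stirling permutations and increasing trees,
arXiv preprint, June 2021.

\bibitem{Macdonald95}
I.G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{Mao26}
J. Mao, W. Shi, The analytic properties of Hoggatt triangles, arXiv:2607.01582.

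\bibitem{Matsumoto08}
S. Matsumoto, Hyperdeterminantal expressions for Jack functions of rectangular shapes,
\emph{J. Algebra} 320 (2008), 612--632.

\bibitem{McNamara10}
P.R.W. McNamara, B.E. Sagan, Infinite log-concavity: developments and conjectures,
\emph{Adv. in Appl. Math.} 44 (2010), 1--15.

\bibitem{Ruelle02}
D. Ruelle, Grace-like polynomials, in: \emph{Foundations of Computational Mathematics (Hong Kong, 2000)},
World Scientific, 2002, 405--421.

\bibitem{VereJones88}
D. Vere-Jones, A generalization of permanents and determinants, \emph{Linear Algebra Appl.} 111 (1988), 119--124.

\bibitem{Yoshida13}
R. Yoshida, On some questions of Fisk and Br\"and\'en, \emph{Complex Var. Elliptic Equ.} 58 (2013), 933--945.

\end{thebibliography}

\end{document}
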